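\documentclass[aps,prd,preprint,amsmath,amssymb,nofootinbib,eqsecnum]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}
\title{Determining the Sign of Casimir Self-Energies in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casimir self-energy of a spherical shell is the small remainder of a
divergent mode sum, and since Boyer's work its sign has been found by
evaluating that remainder case by case. For a massless scalar field and a
Dirichlet shell in $D$ space dimensions, Bender and Milton located poles at
even $D$, and numerical values have been tabulated through $D=9$. Milton found
the same poles in the second-order Feynman graph for a $\delta$-function shell.
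Here we show that for all real $D>2$ the Dirichlet energy equals
$-1/\sin(\pi D/2)$ times an exponentially convergent integral of an explicit
positive function. The stress is therefore repulsive for $D=3,7,11,\dots$ and
attractive for $D=5,9,13,\dots$, and no even-dimensional pole is absent.
Away from the poles the energy falls like $2^{-D}D^{-3/2}$, which proves the
decay conjectured by Bender and Milton. We also express the Feynman graph of
every order $n\ge2$ as a convergent integral divided by $\sin[\pi(D-n)/2]$, and
show that the third-order graph diverges in every odd dimension $D\ge3$.
The same method proves that Boyer's electromagnetic energy is positive, with no
numerical evaluation.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec1}
Parallel conducting plates attract each other \cite{casimir}, but a conducting
spherical shell tends to expand \cite{boyer,balian,mds}. The second fact is much
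harder to understand than the first. The energy of the plates is the integral of
a function of one sign. That of the sphere is what is left of a divergent sum
over angular momentum once its asymptotic terms have been removed, and nothing in
the sum indicates which sign will be left.

The question became sharper when Bender and Milton \cite{benmil} treated the
dimension of space $D$ as a continuous variable. For a massless scalar field
vanishing on a hypersphere, they found that the energy, for $D>0$, is finite
apart from simple poles at the even integers. Their numerical results showed
changes of sign for which they had no explanation. Their plot also suggested that
the force tends to zero as $D\to\infty$, which they noted they had not proved.
Cognola, Elizalde, and Kirsten \cite{cek} later tabulated the energies and the
pole terms for $D=2,\dots,9$, and Teo \cite{teo} studied the electromagnetic
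field in higher dimensions. These calculations subtract terms of the uniform
asymptotic (Debye) expansion and evaluate the rest numerically. That remains the
standard method; see Ref.~\cite{bp} for a recent example. Since the number of
subtractions grows with $D$, it gives the sign only one dimension at a time.

Milton \cite{milton02} approached the poles from weak coupling. Replacing the
boundary by a $\delta$-function potential, he computed the second-order Feynman
graph for general $D$, and found ultraviolet poles only at $D=2,4,6,\dots$. He
also remarked that the dimensional pattern of the Dirichlet energy, with its
changes of sign, was still unexplained. The second-order graph is not the whole
story, however. In $D=3$ the third-order graph diverges, as Bordag, Kirsten, and
Vassilevich \cite{bkv} had found from the heat kernel, and as was confirmed in
Refs.~\cite{graham,milton04}. The first several heat kernel coefficients of a
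semitransparent surface are known \cite{bv}, and in three dimensions the
divergence can be cancelled by adding a $\delta'$ interaction \cite{romaniega}.
We know of no result that fixes the sign of the energy, or of its poles beyond
second order, in all dimensions.

In this paper we obtain such results by making the angular momentum imaginary.
In Sec.~\ref{Sec2} we show that the energy of a single partial wave obeys a
dispersion relation in the order of the Bessel functions, with a spectral
function that is positive and exponentially small at large order. The
angular momentum sum can then be done exactly. This gives our main result,
Eq.~(\ref{main}) of Sec.~\ref{Sec3}, from which the signs, the residues, and the
large-$D$ behavior follow. In Sec.~\ref{Sec4} we extend the diagrammatic
calculation of Ref.~\cite{milton02} to all orders, and in Sec.~\ref{Sec5} we
treat the conducting sphere. Section~\ref{Sec6} contains our conclusions, and the
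Appendix gives the dimensionally continued sums.

The use of complex angular momentum for a sphere goes back to Watson
\cite{watson}, and the generating function employed in the Appendix is a familiar
tool for fields on spheres \cite{candelas,camporesi}. The contour rotation of
Sec.~\ref{Sec2.2} is akin to one noted by Zhou \cite{zhou} for Bessel functions
of order zero. What we believe to be new is the positive spectral function and
its consequences.

\section{Partial Waves of Imaginary Order}
\label{Sec2}
The energy of a massless scalar field inside and outside a Dirichlet sphere of
radius $a$ is \cite{benmil}
\be
E=-\frac1{2\pi a}\sum_{l=0}^\infty d_l\,Q(\nu_l),\qquad
Q(\nu)=-\int_0^\infty dx\,\ln[2xP_\nu(x)],
\label{energy}
\ee
where $P_\nu(x)=I_\nu(x)K_\nu(x)$, and
\be
\nu_l=l+h,\qquad h=\frac D2-1,\qquad
d_l=\frac{(2l+D-2)\Gamma(l+D-2)}{l!\,\Gamma(D-1)}.
\ee
The total stress is $E/a$, so a positive energy means repulsion. As in
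Refs.~\cite{benmil,milton02}, divergent sums over $l$ are defined by continuation
in $D$; the Appendix states the definition precisely. We take $D>2$. We write
$\vartheta=x\,d/dx$, and $C$ denotes constants independent of the argument and
the order of the Bessel functions.

\subsection{Two Estimates}
\label{Sec2.1}
We start from the representation (Ref.~\cite{dlmf}, Eq.~10.32.16), valid for
$x>0$ and $\re\nu\ge0$,
\be
P_\nu(x)=\frac12\int_0^\infty dt\,e^{-\nu t}J_0\!\left(2x\sinh\frac t2\right).
\label{laplace}
\ee
Since $|J_0(y)|\le y^{-\epsilon}$ for $0<\epsilon\le1/2$, we have
\be
|P_\nu(x)|\le\frac12\int_0^\infty dt\left|J_0\!\left(2x\sinh\frac t2\right)\right|
\le C_\epsilon x^{-\epsilon}.
\label{est1}
\ee

For large $x$ we need more. Put $u=2\sinh(t/2)$ and
$\varphi(u)=e^{-\nu t}/\cosh(t/2)$. Then $\varphi(0)=1$ and
$|\varphi^{(k)}(u)|\le C_k(1+|\nu|)^k(1+u)^{-1-k}$. The function
$\Lambda(y)=-y\int_y^\infty dv\,J_1(v)/v$ satisfies $\Lambda''=J_0$,
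$\Lambda(0)=0$, $\Lambda'(0)=-1$, and $|\Lambda(y)|\le Cy^{-1/2}$. Two
integrations by parts therefore give
\be
2xP_\nu(x)=\int_0^\infty dy\,J_0(y)\varphi(y/x)
=1+\frac1{x^2}\int_0^\infty dy\,\Lambda(y)\varphi''(y/x).
\ee
Applying $\vartheta$ to the last term replaces $\varphi''$ by
$-(2+u\,d/du)\varphi''$. Thus, for all $x>0$ and $\re\nu\ge0$,
\be
\left|\vartheta^k(2xP_\nu-1)\right|\le C(1+|\nu|)^{2+k}x^{-3/2},\qquad k=0,1,2.
\label{est2}
\ee
In particular, for $\nu=i\mu$ with $\mu>0$,
\be
\frac12\le|2xP_{i\mu}(x)|\le2\quad\mbox{for}\quad x\ge X\equiv C(1+\mu)^3,
\label{bigx}
\ee
provided the constant in $X$ is large enough.

\subsection{The Spectral Function}
\label{Sec2.2}
Let $\mu>0$, and abbreviate $I=I_{i\mu}(x)$, $K=K_{i\mu}(x)$, $s=\sinh\pi\mu$,
and $c=\cosh\pi\mu$. For $x>0$ the function $K$ is real, and the relation
$K_\nu=\pi(I_{-\nu}-I_\nu)/(2\sin\pi\nu)$ shows that
\be
I=L-\frac{is}\pi K,\qquad L=\re I.
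\label{ilk}
\ee
We compare $I$ with the continuation of $K$ to the negative axis
(Ref.~\cite{dlmf}, Eq.~10.34.2),
\be
\tilde I\equiv\frac1{i\pi}K_{i\mu}(xe^{-i\pi})
=I-\frac{i}\pi e^{-\pi\mu}K=L-\frac{ic}\pi K.
\label{itilde}
\ee
Because $c^2-s^2=1$,
\be
|\tilde I|^2=|I|^2+\frac{K^2}{\pi^2}.
\label{key}
\ee
This identity is the source of the positivity.

The product $\tilde P=\tilde IK$ is analytic in the quadrant
$0\le\arg x\le\pi/2$, $x\ne0$. On the imaginary axis its factors are related by
complex conjugation, so that
\be
\tilde P(iy)=\frac{|K_{i\mu}(iy)|^2}{i\pi},\qquad y>0.
\label{imaxis}
\ee
Hence $2x\tilde P$ is positive there. At large $|x|$, the expansion of
$K_{i\mu}$ for large argument gives $2x\tilde P=1+O(x^{-2})$ throughout the
quadrant.

We next show that $\tilde P$ has no zeros for $0<\arg x\le\pi/2$. Set
$u(r)=K_{i\mu}(re^{i\alpha})$ and $j(r)=r\im(\bar uu')$. Bessel's equation and the
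small-argument form
\be
K_{i\mu}(z)=\frac12\left[\Gamma(-i\mu)(z/2)^{i\mu}+\Gamma(i\mu)(z/2)^{-i\mu}\right]
+O(z^2)
\label{smallz}
\ee
give
\be
j'(r)=r|u|^2\sin2\alpha,\qquad j(0)=-\frac{\pi\sinh2\mu\alpha}{2\sinh\pi\mu}.
\label{current}
\ee
For $0<\alpha<\pi/2$, $j$ increases to $j(\infty)=0$, and for $\alpha=\pi/2$ it
equals $-\pi/2$. For $-\pi\le\alpha\le-\pi/2$, it starts positive and does not
decrease. In each case $j\ne0$, so $u\ne0$. These ranges cover both factors of
$\tilde P$.

Now integrate $\ln(2x\tilde P)$ around the part of the quadrant between two
circles, using the branch that vanishes at infinity. The zeros of $K$ on the real
axis give integrable singularities, and the large arc contributes nothing in the
limit. By Eq.~(\ref{smallz}), the leading form of $\tilde P$ near the origin is
invariant under $x\to e^{-\pi/\mu}x$, and vanishes only for real $x$. We take
small arcs of radius $r_k=r_0e^{-k\pi/\mu}$, with $r_0$ chosen to avoid these
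zeros. Their contribution is $O(r_k\ln r_k)\to0$. Finally, the contribution of the
imaginary axis is purely imaginary. Taking the real part, we find
\be
\int_0^\infty dx\,\ln|2x\tilde P|=0.
\label{null}
\ee
We add this to $\re Q(i\mu)=-\int_0^\infty dx\ln|2xIK|$ and use
Eq.~(\ref{key}), with the result
\be
\rho(\mu)\equiv\re Q(i\mu)=\frac12\int_0^\infty dx\,
\ln\left[1+\frac{K_{i\mu}(x)^2}{\pi^2|I_{i\mu}(x)|^2}\right]>0.
\label{rho}
\ee

This function decays exponentially. From Eq.~(\ref{ilk}), $|K|/\pi|I|\le1/s$, so
the range $x<X$ contributes at most $X\ln\coth\pi\mu$. For $x\ge X$,
Eq.~(\ref{bigx}) and $|K|\le K_0(x)\le(\pi/2x)^{1/2}e^{-x}$ give
$|K/I|=K^2/|P_{i\mu}|\le2\pi e^{-2x}$, so that range contributes at most
$e^{-4X}/2$. Therefore
\be
\rho(\mu)\le C(1+\mu)^3\ln\coth\pi\mu.
\label{rhobound}
\ee
The right side is integrable at $\mu=0$, and is $O(\mu^3e^{-2\pi\mu})$ at large
$\mu$.

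As a check, we may formally set $\mu=i/2$ in Eq.~(\ref{rho}), reading $|I|^2$ as
$I_{1/2}I_{-1/2}$. The ratio in the logarithm becomes $1/(e^{4x}-1)$, and the
right side is $\pi^2/48$. The left side becomes
$[Q(\frac12)+Q(-\frac12)]/2=(\pi^2/12-\pi^2/24)/2$, which is the same.

\subsection{Dispersion Relation}
\label{Sec2.3}
Now fix $x>0$ and let $\re\nu>0$. By the Wronskian,
\be
\frac1{P_\nu}=p+q,\qquad p=\frac{\vartheta I_\nu}{I_\nu},\qquad
q=-\frac{\vartheta K_\nu}{K_\nu}.
\ee
Every solution $u$ of the modified Bessel equation obeys
$\vartheta(\bar u\vartheta u)=|\vartheta u|^2+(x^2+\nu^2)|u|^2$. We integrate this
with the measure $dx/x$, from $0$ to $x$ for $I_\nu$, and from $x$ to $\infty$ for
$K_\nu$. It follows that neither function vanishes, and that each of $p$ and $q$
has the form
\be
A+B\nu^2,\qquad A>0,\quad B>0,
\label{ab}
\ee
where $A$ and $B$ depend on $x$ and $\nu$. Hence $|\arg P_\nu|<\pi$.

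So $\ln(2xP_\nu)$ is analytic in the right half of the $\nu$ plane, with bounded
imaginary part. When the half plane is mapped to a disk, such a function has
square-summable Taylor coefficients, and is therefore the Poisson integral of its
boundary values \cite{duren}. For real $\nu>0$ this says
\be
\ln[2xP_\nu(x)]=\frac{2\nu}\pi\int_0^\infty d\mu\,
\frac{\ln|2xP_{i\mu}(x)|}{\nu^2+\mu^2}.
\label{poisson}
\ee
One subtraction is needed before we integrate over $x$. For $\nu'>\nu$,
\be
\frac{\ln(2xP_\nu)}\nu-\frac{\ln(2xP_{\nu'})}{\nu'}=\frac2\pi\int_0^\infty d\mu\,
\frac{(\nu'^2-\nu^2)\ln|2xP_{i\mu}|}{(\nu^2+\mu^2)(\nu'^2+\mu^2)}.
\label{subtracted}
\ee
By Eq.~(\ref{est2}), the $x$ integral of the positive part of $\ln|2xP_{i\mu}|$ is
at most
\be
\int_0^\infty dx\,\ln\left[1+C(1+\mu)^2x^{-3/2}\right]\le C(1+\mu)^{4/3}.
\ee
The kernel in Eq.~(\ref{subtracted}) is positive and falls like $\mu^{-4}$. The
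positive part of the integrand is thus integrable in both variables, and the
order of integration may be exchanged. We conclude that
$Q(\nu)/\nu-(2/\pi)\int_0^\infty d\mu\,\rho/(\nu^2+\mu^2)$ is independent of
$\nu$. The leading Debye term, $Q\sim\pi\nu/2$ \cite{benmil}, fixes the constant:
\be
Q(\nu)=\frac{\pi\nu}2+\frac{2\nu}\pi\int_0^\infty d\mu\,
\frac{\rho(\mu)}{\nu^2+\mu^2}.
\label{dispersion}
\ee

Expansion in $1/\nu$ identifies the Debye coefficients as moments of $\rho$,
\be
Q(\nu)\sim\frac{\pi\nu}2+\pi\sum_{j=0}^\infty\frac{(-1)^jb_j}{\nu^{2j+1}},\qquad
b_j=\frac2{\pi^2}\int_0^\infty d\mu\,\mu^{2j}\rho(\mu)>0.
\label{moments}
\ee
The series therefore alternates to all orders. The known coefficients
\cite{benmil,milton02} are\footnote{The denominator $2^{20}$ is misprinted as
1048577 in the preprint of Ref.~\cite{milton02}.}
\be
b_0=\frac1{2^7},\quad b_1=\frac{35}{2^{15}},\quad b_2=\frac{565}{2^{20}},\quad
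b_3=\frac{1208767}{2^{31}},\quad b_4=\frac{138008357}{2^{37}}.
\label{bj}
\ee

\section{Scalar Casimir Effect for a Dirichlet Hypersphere}
\label{Sec3}
\subsection{General $D$}
All dependence on $l$ in Eq.~(\ref{dispersion}) is elementary. The Appendix shows
that the continued sums are
\begin{subequations}
\label{sums}
\bea
\sum_{l=0}^\infty d_l\,\nu_l&=&0,\label{sum0}\\
\sum_{l=0}^\infty d_l\frac{\nu_l}{\nu_l^2+\mu^2}&=&
\frac{w_D(\mu)\sinh\pi\mu}{\sin(\pi D/2)},\label{sumc}\\
\sum_{l=0}^\infty d_l\frac{\mu}{\nu_l^2+\mu^2}&=&
-\frac{w_D(\mu)\cosh\pi\mu}{\cos(\pi D/2)},\label{sumsin}
\eea
\end{subequations}
where
\be
w_D(\mu)=\frac{\mu\,|\Gamma(D/2-1+i\mu)|^2}{\Gamma(D-1)}>0.
\ee
It also shows that these sums may be taken inside an integral over $\mu$ whose
weight has finite absolute moments of all orders. Inserting
Eq.~(\ref{dispersion}) into Eq.~(\ref{energy}), we obtain, for $D>2$,
\bea
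E&=&-\frac1{2\pi^2a\,\Gamma(D-1)\sin(\pi D/2)}\int_0^\infty d\mu\,\mu\sinh\pi\mu
\left|\Gamma\!\left(\frac D2-1+i\mu\right)\right|^2\nonumber\\
&&\qquad\times\int_0^\infty dx\,
\ln\left[1+\frac{K_{i\mu}(x)^2}{\pi^2|I_{i\mu}(x)|^2}\right].
\label{main}
\eea
No subtractions remain. The integrand is nonnegative, and by
Eq.~(\ref{rhobound}) the integral converges exponentially. Its weight,
$w_D\sinh\pi\mu$, is proportional to the Plancherel density of hyperbolic space of
dimension $D-1$ \cite{camporesi}.

The signs and the poles thus have one origin, the factor $1/\sin(\pi D/2)$.
For $k=1,2,\dots$,
\be
E>0\quad\mbox{for}\quad4k-2<D<4k,\qquad E<0\quad\mbox{for}\quad4k<D<4k+2.
\label{signs}
\ee
The energy never vanishes. It changes sign at every even integer greater than 2,
by passing through a pole.

\subsection{Integer $D$}
For $D=2k+1$, the gamma function in Eq.~(\ref{main}) is elementary, and
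\be
E=\frac{(-1)^{k+1}}{\pi a\,(2k-1)!}\int_0^\infty d\mu\,\rho(\mu)\,\mu\tanh\pi\mu
\prod_{j=1}^{k-1}\left[\left(j-\frac12\right)^2+\mu^2\right].
\label{odd}
\ee
The signs agree with the values $aE=0.0028168$, $-0.0002856$, $0.0000408$,
$-0.0000068$ given in Ref.~\cite{cek} for $D=3,5,7,9$.

The magnitude can be checked as well. For $D=3$, $\rho$ is integrated against
$\psi(\mu^2)$, where
\be
\psi(y)=\sqrt y\tanh\pi\sqrt y=\frac2\pi\sum_{l=0}^\infty\frac{y}{y+(l+1/2)^2}.
\ee
Since $\psi(y)$ is concave and $\psi(y)/y$ is convex, Jensen's inequality and
Eq.~(\ref{moments}) give
\be
\frac{\pi b_1^2}{2b_2}\,\psi\!\left(\frac{b_2}{b_1}\right)\le aE\le
\frac{\pi b_0}2\,\psi\!\left(\frac{b_1}{b_0}\right).
\ee
That is, $0.0023<aE<0.0038$, which brackets the known value.

At $D=2k$, $k\ge2$, there is a simple pole with residue
\be
\mathop{\rm Res}_{D=2k}E=\frac{2(-1)^{k+1}}{\pi^2a\,(2k-2)!}\int_0^\infty d\mu\,
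\rho(\mu)\prod_{j=0}^{k-2}(j^2+\mu^2).
\label{residue}
\ee
This is never zero, so there is no even dimension in which the logarithmic
divergence accidentally cancels. For $D=4,6,8$ the residues are $1/a$ times
\be
-\frac{b_1}2,\qquad\frac{b_1+b_2}{24},\qquad-\frac{4b_1+5b_2+b_3}{720}.
\ee
After multiplication by $-1/2$, which converts to the zeta-function regulator,
these reproduce the pole coefficients $0.0002670$, $-0.0000335$, and
$5.228\times10^{-6}$ of Ref.~\cite{cek}.

\subsection{Large $D$}
We write Eq.~(\ref{main}) as
\be
E=-\frac{\Gamma(h)^2\,W(D)}{\pi^2a\,\Gamma(2h+1)\sin(\pi D/2)},\qquad
W(D)=\int_0^\infty d\mu\,\rho(\mu)\,\mu\sinh\pi\mu\,
\frac{|\Gamma(h+i\mu)|^2}{\Gamma(h)^2}.
\ee
The last factor equals $\prod_{j\ge0}[1+\mu^2/(h+j)^2]^{-1}$. It increases with
$h$, and lies between $1-\mu^2\sum_{j\ge0}(h+j)^{-2}$ and 1. Therefore $W(D)$
increases, with error $O(1/D)$, to
\be
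W_\infty=\int_0^\infty d\mu\,\rho(\mu)\,\mu\sinh\pi\mu
=\frac{\pi^3}2\sum_{j=0}^\infty\frac{\pi^{2j}b_{j+1}}{(2j+1)!}.
\ee
This is finite by Eq.~(\ref{rhobound}). All terms of the series are positive, and
the first four give $W_\infty>0.040$. Stirling's formula now yields
\be
E=-\frac{2^{7/2}W_\infty}{\pi^{3/2}a}\,\frac{2^{-D}D^{-3/2}}{\sin(\pi D/2)}
\left[1+O\!\left(\frac1D\right)\right].
\label{larged}
\ee
So the force tends to zero as $D\to\infty$ whenever $D$ stays a fixed distance
from the even integers. This proves the conjecture of Ref.~\cite{benmil} and
gives the exact rate.

\section{Divergence Structure of Graphs of Every Order}
\label{Sec4}
For the Dirichlet shell we have found the following:
\begin{itemize}
\item The partial-wave energy has an exponentially small real part on the
imaginary $\nu$ axis, and that real part determines the total energy.
\item The poles in $D$ come entirely from the elementary sums (\ref{sums}).
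\end{itemize}
A similar structure underlies each Feynman graph for the potential used in
Ref.~\cite{milton02}, $\sigma(r)=(g/a)\delta(r-a)$ with $g>0$. For this potential
$2xP_\nu$ in Eq.~(\ref{energy}) is replaced by $1+gP_\nu$ \cite{bkv,milton04}.
The first-order term is the tadpole, which is removed by renormalization. The
graph with $n\ge2$ insertions is
\be
E^{(n)}=-\frac{(-g)^n}{2\pi na}\sum_{l=0}^\infty d_l\,F_n(\nu_l),\qquad
F_n(\nu)=\int_0^\infty dx\,P_\nu(x)^n.
\label{graph}
\ee

\subsection{General $n$}
The function $\tilde P$ of Sec.~\ref{Sec2.2} is bounded near $x=0$ and is
$O(1/x)$ at infinity. We may therefore rotate the contour in
$\int_0^\infty dx\,\tilde P^n$ to the imaginary axis, where $i\tilde P$ is real by
Eq.~(\ref{imaxis}). This gives
\be
\re\int_0^\infty dx\,(i\tilde P)^n=0.
\label{nulln}
\ee
Subtracting this identity, we find
\bea
r_n(\mu)&\equiv&\re[i^nF_n(i\mu)]\nonumber\\
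&=&\frac1{\pi^n}\re\int_0^\infty dx\,K^n
\left[(sK+i\pi L)^n-(cK+i\pi L)^n\right].
\label{rn}
\eea
Equations (\ref{est1}) and (\ref{bigx}) show that
\be
\int_0^\infty dx\,|P_{i\mu}|^n\le C_n\ln(2+\mu).
\label{pn}
\ee
Also, by Eqs.~(\ref{ilk}) and (\ref{itilde}),
$|\tilde P-P_{i\mu}|=e^{-\pi\mu}K^2/\pi\le e^{-\pi\mu}|P_{i\mu}|/s$. Hence $r_n$
is bounded, and is $O(e^{-2\pi\mu}\ln\mu)$ at large $\mu$.

The dispersion relation is now
\be
F_n(\nu)=\frac2\pi(-1)^{\lfloor n/2\rfloor}\int_0^\infty d\mu\,
\frac{r_n(\mu)}{\nu^2+\mu^2}\times
\left\{\begin{array}{ll}\nu,&n\mbox{ even},\\\mu,&n\mbox{ odd}.\end{array}\right.
\label{dispn}
\ee
For $n=2$ this follows by writing the bounded analytic function $P_\nu^2$ as a
Poisson integral and integrating over $x$, which Eq.~(\ref{pn}) permits. For
$n\ge3$, Eq.~(\ref{laplace}) shows that $P_\nu^n$ is the Laplace transform of an
$n$-fold convolution, whose $L^1$ norm is at most $(C_\epsilon x^{-\epsilon})^n$.
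This bound is integrable over $x$ if we take $\epsilon<1/n$ for $x<1$ and
$\epsilon=1/2$ for $x>1$. So $F_n$ is the Laplace transform of an integrable
function $f_n(t)$. Now $(-1)^{\lfloor n/2\rfloor}r_n$ is the cosine transform of
$f_n$ for even $n$, and its sine transform for odd $n$. Since $r_n$ is integrable,
Fourier inversion followed by the Laplace transform gives Eq.~(\ref{dispn}).

We apply Eq.~(\ref{sumc}) for even $n$ and Eq.~(\ref{sumsin}) for odd $n$. The
two cases combine into one formula, valid for $D>2$:
\be
E^{(n)}=-\frac{(-g)^n}{2\pi^2na\,\sin[\pi(D-n)/2]}\int_0^\infty d\mu\,w_D(\mu)
\left[e^{\pi\mu}-(-1)^ne^{-\pi\mu}\right]r_n(\mu).
\label{allorders}
\ee
The integral converges exponentially. Thus every graph of even order is finite in
odd dimensions, and every graph of odd order is finite in even dimensions.

The leading Debye term, $F_n(\nu)\sim(2\nu)^{-n}\nu\int_0^\infty
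dz\,(1+z^2)^{-n/2}$, shows that the original sum (\ref{graph}) converges exactly
when $D<n$. The integral in Eq.~(\ref{allorders}) must then cancel the zeros of the
sine below $D=n$. The first pole is at $D=n$, and any others lie at
$D=n+2,n+4,\dots$.

\subsection{Second and Third Order}
For the two lowest graphs the spectral function has a definite sign. Let
\be
M_n(\mu)=\int_0^\infty dx\,K_{i\mu}(x)^{2n}>0.
\ee
For $n=2$, Eq.~(\ref{rn}) reduces at once to $r_2=-M_2/\pi^2$, and
\be
E^{(2)}=-\frac{g^2}{2\pi^4a\sin(\pi D/2)}\int_0^\infty d\mu\,w_D(\mu)\sinh\pi\mu\,
M_2(\mu).
\label{second}
\ee
This is another form of the result of Ref.~\cite{milton02}, which, with the
normalization corrected in Ref.~\cite{milton04}, reads
\be
E^{(2)}=-\frac{g^2}{2^{2D+1}\pi a}\,
\frac{\Gamma\left(\frac{D-1}2\right)\Gamma\left(D-\frac32\right)
\Gamma\left(1-\frac D2\right)}{\Gamma\left(\frac D2\right)^2}.
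\ee
As a check, the Debye expansion $F_2\sim(\pi/8\nu)(1-3/64\nu^2+\dots)$ and
Eq.~(\ref{dispn}) give $\int_0^\infty d\mu\,\mu^2M_2=3\pi^4/1024$. Both expressions
then have residue $-3g^2/2048a$ at $D=4$. Comparing Eq.~(\ref{second}) with
Eq.~(\ref{main}), we see that the second-order graph and the Dirichlet energy
have the same sign and the same poles for all $D>2$.

For $n=3$, the identity (\ref{nulln}) becomes\footnote{At $\mu=0$, the cases $n=2$
and $n=3$ of Eq.~(\ref{nulln}) are known sum rules for Bessel moments
\cite{bbbg,zhou}.}
\be
3\pi^2\int_0^\infty dx\,L^2K^4=c^2M_3.
\ee
It follows that
\be
r_3=\frac s{\pi^3}\int_0^\infty dx\,(s^2K^6-3\pi^2L^2K^4)=-\frac{s}{\pi^3}M_3,
\ee
so the third-order graph is
\be
E^{(3)}=-\frac{g^3}{6\pi^5a\cos(\pi D/2)}\int_0^\infty d\mu\,w_D(\mu)\sinh2\pi\mu\,
M_3(\mu).
\label{third}
\ee
The integrand is positive. Hence $E^{(3)}$ has a pole at every odd $D\ge3$, with
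\be
\mathop{\rm Res}_{D=2k+1}E^{(3)}=\frac{(-1)^kg^3}{3\pi^6a}\int_0^\infty d\mu\,
w_{2k+1}(\mu)\sinh2\pi\mu\,M_3(\mu)\ne0.
\ee
For $k=1$ we use $F_3\sim1/8\nu^2$, which by Eq.~(\ref{dispn}) means
$\int_0^\infty d\mu\,\mu\sinh\pi\mu\,M_3=\pi^4/16$. The residue is then
$-g^3/24\pi a$, in agreement with the divergence $g^3\zeta(1)/24\pi a$ found in
Ref.~\cite{milton04}.

This also determines what happens at finite coupling. The remainder of
$\ln(1+gP_\nu)$ after order $N$ is bounded by $(gP_\nu)^{N+1}/(N+1)$, so its sum
over $l$ converges for $D<N+1$. At an integer $D\ge3$, the residue of the full
energy is therefore a polynomial in $g$, made up of the orders $2\le n\le D$ with
$D-n$ even. Its lowest term, of order $g^2$ or $g^3$, has just been shown not to
vanish. In every integer dimension $D\ge3$, then, the semitransparent shell has a
logarithmic divergence for all but finitely many values of $g$.

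\section{Electromagnetic Casimir Effect for a Conducting Sphere}
\label{Sec5}
Finally we turn to Boyer's problem, in $D=3$. The TE modes contribute $Q(\nu)$,
with $\nu=l+1/2$ and $l\ge1$. For the TM modes we write
$\hat u=(\vartheta+\frac12)u$ for $u=I_\nu$ or $K_\nu$, and define
\be
\hat P_\nu=-\frac{\hat I_\nu\hat K_\nu}{x^2}
=\frac{P_\nu}{x^2}\left(p+\frac12\right)\left(q-\frac12\right),\qquad
\hat Q(\nu)=-\int_0^\infty dx\,\ln[2x\hat P_\nu].
\ee
It is known \cite{mds,np} that $\nu(Q+\hat Q)\to3\pi/64$ as $\nu\to\infty$, and
that the energy is
\be
E^{\rm EM}=\frac3{64a}+\frac1a\sum_{l=1}^\infty
\left\{\frac3{64}-\frac\nu\pi\left[Q(\nu)+\hat Q(\nu)\right]\right\}.
\label{boyer}
\ee
We repeat the three steps of Sec.~\ref{Sec2} for $\hat Q$.

First, Bessel's equation gives
$x^2\hat P_\nu=(x^2+\nu^2-\frac14)P_\nu-\frac12(\vartheta+\vartheta^2)P_\nu$. So by
Eq.~(\ref{est2}),
\be
|2x\hat P_\nu-1|\le C(1+|\nu|)^4\left(x^{-3/2}+x^{-7/2}\right).
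\ee
Equation (\ref{bigx}) therefore holds for $\hat P$. The $x$ integral of the
positive part of $\ln|2x\hat P_{i\mu}|$ is at most $C(1+\mu)^{8/3}$, which is
still integrable against the kernel in Eq.~(\ref{subtracted}).

Second, $\vartheta+\frac12$ is a real operator, so
Eqs.~(\ref{ilk})--(\ref{key}) hold for the functions with carets. If $\hat u=0$,
then $j=0$, so Eq.~(\ref{current}) again excludes zeros in the quadrant. The
counterpart of $2x\tilde P$ is $1+O(x^{-2})$ at infinity, and equals
$2|\hat K_{i\mu}(iy)|^2/\pi y>0$ at $x=iy$. Near the origin it differs in form
only by a power of $x$. The contour argument is thus unchanged, and
\be
\hat\rho(\mu)\equiv\re\hat Q(i\mu)=\frac12\int_0^\infty dx\,
\ln\left[1+\frac{\hat K_{i\mu}^2}{\pi^2|\hat I_{i\mu}|^2}\right]>0.
\ee
Since $|\hat K_{i\mu}|\le xK_1+K_0/2$, this too obeys the bound (\ref{rhobound}).

Third, we must allow for a zero of $\hat P_\nu$ in the right half plane. The factor
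$p+\frac12$ has the form (\ref{ab}). The imaginary part of $q-\frac12$ has the
sign of $\im\nu^2$, so this factor can vanish only for real $\nu$. There
\be
\frac{\partial q}{\partial\nu^2}=\frac1{K_\nu(x)^2}\int_x^\infty\frac{dy}y\,
K_\nu(y)^2>0,\qquad q=\nu+\frac{xK_{\nu-1}}{K_\nu}>\nu.
\ee
So there is at most one zero, which is simple and lies at $\nu=\kappa(x)<1/2$. We
put $\kappa=0$ if there is none. That is the case for $x\ge1/2$, since $q>x$
already at $\nu=0$. The function $\hat P_\nu\,(\nu+\kappa)/(\nu-\kappa)$ has no
zeros and has bounded argument, and on the imaginary axis its modulus is
$|\hat P_{i\mu}|$. We apply Eqs.~(\ref{poisson}) and (\ref{subtracted}) to it. For
$\nu>1/2$ we obtain, with some constant $\gamma$,
\be
\hat Q(\nu)=\gamma\nu+\frac{2\nu}\pi\int_0^\infty d\mu\,
\frac{\hat\rho(\mu)}{\nu^2+\mu^2}
+\int_0^{1/2}dx\int_0^{\kappa(x)}dk\,\frac{2\nu}{\nu^2-k^2}.
\ee

Adding Eq.~(\ref{dispersion}), we see that there is a finite positive measure
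$\tau$ on $y\ge-1/4$ such that
\be
Q(\nu)+\hat Q(\nu)=\int d\tau(y)\,\frac\nu{\nu^2+y},\qquad
\int d\tau=\frac{3\pi}{64}.
\ee
The absence of a linear term and the value of the total mass both follow from the
limit quoted above Eq.~(\ref{boyer}). That equation now becomes
\be
E^{\rm EM}=\frac1{\pi a}\int d\tau(y)
\left[1+\sum_{l=1}^\infty\frac y{(l+1/2)^2+y}\right].
\ee
The bracket increases with $y$. At $y=-1/4$ it equals
$1-\frac14\sum_{l\ge1}1/[l(l+1)]=3/4$. The integrand is therefore positive, and
\be
E^{\rm EM}\ge\frac9{256a}>0.
\ee
The bound is about three quarters of the known value, $0.04618/a$ \cite{mds}.

\section{Conclusions}
\label{Sec6}
The sign of the self-energy of a sphere is hidden when the angular momentum is
real, and manifest when it is imaginary. The spectral function (\ref{rho}) is
positive and does not depend on the dimension. All the dependence on $D$ comes
from counting spherical harmonics, which supplies a positive weight and the factor
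$-1/\sin(\pi D/2)$. This accounts for the finiteness of the Dirichlet energy in odd
dimensions, its divergence in even ones, and the alternation of its sign.

The same mechanism shows how far the second-order graph of Ref.~\cite{milton02}
can be trusted as a guide. It has the signs and the poles of the Dirichlet energy
for all $D>2$. At finite coupling, however, the graphs of odd order have poles in
odd dimensions, and the third-order pole is present in every one of them from
$D=3$ on.

Our statements concern the continued energies, from which power divergences have
been discarded. They do not decide how those divergences, emphasized in
Ref.~\cite{graham}, should be treated for a shell of real material. Nor have we
determined the sign of $r_n$ for $n\ge4$. Since the argument relies on the
separation of variables, the sign for a nonspherical shell remains open.

\appendix*
\section{Dimensional Continuation of Angular Momentum Sums}
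In Ref.~\cite{benmil} the sum over $l$ is defined by subtracting terms
proportional to $l^{D-1-k}$, $k=0,1,\dots$, from the summand, and adding back the
corresponding Riemann zeta functions. Where the sum converges this changes
nothing, and the result is meromorphic in $D$. So the prescription amounts to
continuing the sum over $l\ge2$ from the strip $-2<\re D<0$, in which it converges
and $\re\nu_l>0$, and then adding the terms with $l=0$ and 1. At an integer $D$
where there is no pole, the value is obtained by continuity.

The binomial series gives the generating function
\be
\chi(t)=\sum_{l=0}^\infty d_l\,e^{-\nu_lt}
=\frac{2\cosh(t/2)}{[2\sinh(t/2)]^{D-1}}
=-\frac1h\frac d{dt}\left(2\sinh\frac t2\right)^{-2h}.
\label{chi}
\ee
For $\re D<0$ we have $\sum_ld_l\nu_l=-\chi'(0^+)=0$. This is Eq.~(\ref{sum0}),
which was already used in Ref.~\cite{benmil}.

Next let $G(\nu)=\int_0^\infty dt\,e^{-\nu t}f(t)$, where $f$ and each of its
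derivatives is bounded. In the strip, absolute convergence gives
\be
\sum_{l=2}^\infty d_l\,G(\nu_l)=\int_0^\infty dt\,f(t)
\left[\chi(t)-d_0e^{-\nu_0t}-d_1e^{-\nu_1t}\right].
\ee
The integral converges at large $t$ for all $\re D>-2$. At $t=0$, $\chi$ is
$t^{1-D}$ times an analytic function, and the continuation is made by expanding
the integrand in powers of $t$. For noninteger $D>2$, restoring $l=0$ and 1 cancels
the last two terms, so
\be
\sum_{l=0}^\infty d_l\,G(\nu_l)=\mbox{f.p.}\int_0^\infty dt\,f(t)\chi(t),
\label{fp}
\ee
where f.p.~denotes the Hadamard finite part at $t=0$.

Because $\chi$ decays like $e^{-ht}$, the right side of Eq.~(\ref{fp}) is a linear
functional bounded by the suprema of finitely many derivatives of $f$. In our
applications $f(t)$ is $\int_0^\infty d\mu\,r(\mu)\cos\mu t$ or
$\int_0^\infty d\mu\,r(\mu)\sin\mu t$, and all absolute moments of $r$ are finite.
The functional may therefore be taken inside the $\mu$ integral.

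It remains to evaluate Eq.~(\ref{fp}) for $f=e^{i\mu t}$. For $0<h<1/2$ we
integrate by parts, using Eq.~(\ref{chi}). The boundary term has no finite part,
and the substitution $v=e^{-t}$ gives a beta function:
\bea
\mbox{f.p.}\int_0^\infty dt\,e^{i\mu t}\chi(t)
&=&\frac{i\mu}h\int_0^1dv\,v^{h-i\mu-1}(1-v)^{-2h}
=\frac{i\mu}h\,\frac{\Gamma(h-i\mu)\Gamma(1-2h)}{\Gamma(1-h-i\mu)}\nonumber\\
&=&\frac{\mu\,\Gamma(h+i\mu)\Gamma(h-i\mu)}{\Gamma(2h+1)}
\left[-\frac{\sinh\pi\mu}{\sin\pi h}+i\,\frac{\cosh\pi\mu}{\cos\pi h}\right].
\eea
In the last step we used the reflection formula twice. Both sides are meromorphic
for $\re h>0$, so the result holds for all noninteger $D>2$. The Laplace transforms
of $\cos\mu t$ and $\sin\mu t$ are $\nu/(\nu^2+\mu^2)$ and $\mu/(\nu^2+\mu^2)$.
Since $\sin\pi h=-\sin(\pi D/2)$ and $\cos\pi h=-\cos(\pi D/2)$, the real and
imaginary parts are Eqs.~(\ref{sumc}) and (\ref{sumsin}).

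\begin{thebibliography}{99}
\bibitem{casimir} H. B. G. Casimir, Proc. K. Ned. Akad. Wet. {\bf51}, 793 (1948).
\bibitem{boyer} T. H. Boyer, Phys. Rev. {\bf174}, 1764 (1968).
\bibitem{balian} R. Balian and B. Duplantier, Ann. Phys. (N.Y.) {\bf112}, 165
(1978).
\bibitem{mds} K. A. Milton, L. L. DeRaad, Jr., and J. Schwinger, Ann. Phys. (N.Y.)
{\bf115}, 388 (1978).
\bibitem{benmil} C. M. Bender and K. A. Milton, Phys. Rev. D {\bf50}, 6547 (1994),
hep-th/9406048.
\bibitem{cek} G. Cognola, E. Elizalde, and K. Kirsten, J. Phys. A {\bf34}, 7311
(2001), hep-th/9906228, Table 1.
\bibitem{teo} L. P. Teo, ``Casimir effect of electromagnetic field in
$D$-dimensional spherically symmetric cavities,'' arXiv:1003.5986.
\bibitem{bp} M. Bordag and I. G. Pirozhenko, ``Reconsidering the vacuum energy of
a massive scalar field in a spherical cavity,'' arXiv:2609.39540.
\bibitem{milton02} K. A. Milton, ``Calculating Casimir energies in renormalizable
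quantum field theory,'' Phys. Rev. D {\bf68}, 065020 (2003), hep-th/0210081.
\bibitem{bkv} M. Bordag, K. Kirsten, and D. Vassilevich, Phys. Rev. D {\bf59},
085011 (1999), hep-th/9811015.
\bibitem{graham} N. Graham, R. L. Jaffe, V. Khemani, M. Quandt, O. Schr\"oder, and
H. Weigel, Nucl. Phys. B {\bf677}, 379 (2004), hep-th/0309130.
\bibitem{milton04} K. A. Milton, J. Phys. A {\bf37}, 6391 (2004), hep-th/0401090.
\bibitem{bv} M. Bordag and D. V. Vassilevich, J. Phys. A {\bf32}, 8247 (1999),
hep-th/9907076.
\bibitem{romaniega} C. Romaniega, J. M. Mu\~noz-Casta\~neda, and
I. Cavero-Pel\'aez, ``Casimir self-energy of a $\delta$-$\delta'$ sphere,''
arXiv:2212.04733.
\bibitem{watson} G. N. Watson, Proc. R. Soc. London A {\bf95}, 83 (1918).
\bibitem{candelas} P. Candelas and S. Weinberg, Nucl. Phys. B {\bf237}, 397 (1984).
\bibitem{camporesi} R. Camporesi, Phys. Rep. {\bf196}, 1 (1990).
\bibitem{zhou} Y. Zhou, ``Hilbert transforms and sum rules of Bessel moments,''
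arXiv:1706.01068.
\bibitem{dlmf} {\it NIST Digital Library of Mathematical Functions}, Chap.~10.
\bibitem{duren} P. L. Duren, {\it Theory of $H^p$ Spaces} (Academic Press, New
York, 1970), Chap.~3.
\bibitem{bbbg} D. H. Bailey, J. M. Borwein, D. Broadhurst, and M. L. Glasser,
J. Phys. A {\bf41}, 205203 (2008).
\bibitem{np} V. V. Nesterenko and I. G. Pirozhenko, Phys. Rev. D {\bf57}, 1284
(1998), hep-th/9707253, Eqs.~(2.26)--(2.37).
\end{thebibliography}
\end{document}
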